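\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathcal{P}}
\newcommand\LL{\mathcal{L}}
\newcommand\XX{\mathcal{X}}
\newcommand\rk{\mathrm{rk}}
\newcommand\CL{\mathrm{Cl}}
\newcommand\Art{\mathrm{Art}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Sur{\mathrm{Sur}}
\newcommand\Rad{\mathrm{Rad}}
\newcommand\fix{\mathrm{fix}}
\newcommand\tr{\mathrm{tr}}
\newcommand\ve{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[On the $2^k$-rank in one-prime families]{On the $2^k$-rank of class groups of $\FF_q(t)(\sqrt{dP})$ for $P$ prime}
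\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milovic conjectured that $2^k$ divides the class number of $\QQ(\sqrt{-8p})$ for a proportion $2^{1-k}$ of the primes $p\equiv -1\bmod 4$. We prove the analogue over $\FF_q(t)$ for every $k$ and every odd $q>2^{4k+4}$, with a power-saving error term. For large $q\equiv 3\bmod 4$ we also obtain the Cohen--Lenstra law for the $16$-rank and the higher ranks in every one-prime family, and, up to $O(q^{-1/8})$, Stevenhagen's density for the equation $x^2-dPy^2=-1$.
\end{abstract}

\maketitle

\section{Introduction and motivation}
For an abelian group $B$, put $\rk_{2^k}B=\dim_{\FF_2}(2^{k-1}B/2^kB)$. Cohn and Lagarias \cite{CohnLag} asked how the $2^k$-rank of the class group of $\QQ(\sqrt{dp})$ is distributed when $d$ is fixed and the prime $p$ varies. When $d=-8$ and $p\equiv-1\bmod 4$, the $2$-part of this group is cyclic and non-trivial. Milovic \cite[Conjecture 1]{Mil} conjectured that its order is divisible by $2^k$ for a proportion $2^{1-k}$ of such primes. The cases $k\leq 3$ are classical, and he proved the case $k=4$. We do not settle this conjecture over $\QQ$. We prove its analogue over $\FF_q(t)$ for every $k$, with $q$ fixed but large in terms of $k$.

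Throughout, $q$ is an odd prime power. For a monic, squarefree, non-constant $D\in\FF_q[t]$, let $\CL(D)$ be the ideal class group of $\FF_q[t][\sqrt D]$ and let $h(D)$ be its order. Fix one such polynomial $d$, and let $\omega$ be the number of its prime factors. Let $\PP_n$ be the set of monic irreducible $P$ of degree $n$ that do not divide $d$, so that $\#\PP_n\sim q^n/n$, and write
$$
N=\deg(dP)=n+\deg d.
$$
The unit rank of $\FF_q[t][\sqrt{dP}]$ is $u=0$ if $N$ is odd (the imaginary case) and $u=1$ if $N$ is even (the real case).

\begin{theorem}\label{thmCyclic}
Suppose that $d$ is irreducible and that $N$ is odd. Then for every $k\geq 1$ we have
$$
\Big|\#\{P\in\PP_n:\ 2^k\mid h(dP)\}-2^{1-k}\,\#\PP_n\Big|\leq 2^{(k+1)N}q^{3n/4}.
$$
In particular, if $q>2^{4k+4}$, then the proportion of $P\in\PP_n$ with $2^k\mid h(dP)$ tends to $2^{1-k}$ as $n\to\infty$ with $N$ odd.
\end{theorem}

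\subsection{Cohen--Lenstra heuristics}
For general $d$, the $2$-part of $\CL(dP)$ need not be cyclic, and its first few ranks reflect the arithmetic of $d$. Our second theorem says that from the $16$-rank on there is a single law. Let $\pi_u(r,s)$ be the probability that a uniformly random linear map $\FF_2^{r}\to\FF_2^{r+u}$ has a kernel of dimension $s$. In the model of Cohen, Lenstra, and Gerth \cite{CohenLenstra, Gerth}, this is the probability that a group of $2^k$-rank $r$ has $2^{k+1}$-rank $s$.

\begin{theorem}\label{thmAll}
Suppose that $q\equiv 3\bmod 4$. Let $k\geq 3$, let $B$ be a finite abelian group killed by $2^k$, and set $r=\rk_{2^k}B$. Let $\PP_n(B)$ be the set of $P\in\PP_n$ with $\CL(dP)/2^k\CL(dP)\cong B$. Then for every $s\geq 0$ we have
$$
\#\{P\in\PP_n(B):\ \rk_{2^{k+1}}\CL(dP)=s\}=\pi_u(r,s)\,\#\PP_n(B)+O\big(C^Nq^{15n/16}\big),
$$
where $C=2^{(k+1)(\omega+1)+2}$ and the implied constant depends only on $k$ and $\omega$.
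\end{theorem}

The error term saves a power of $q^n$ once $q>C^{16}$. The hypothesis $q\equiv3\bmod 4$ means that $\FF_q(t)$, like $\QQ$, does not contain $\sqrt{-1}$.

\subsection{The negative Pell equation}
Stevenhagen \cite{Ste2} conjectured that $x^2-2py^2=-1$ is solvable in integers for two thirds of the primes $p\equiv 1\bmod 4$. This depends on all of the $2^k$-ranks. Koymans and Milovic \cite{KM2} placed the lower and upper densities between $5/8$ and $11/16$, assuming a conjecture on short character sums. When $q\equiv 3\bmod 4$, the primes of even degree play the part of the primes $p\equiv 1\bmod 4$.

\begin{theorem}\label{thmPell}
Suppose that $q\equiv 3\bmod 4$ and that $d$ is irreducible of even degree. Let $\varrho_n$ be the proportion of $P\in\PP_n$ for which $x^2-dPy^2=-1$ has a solution $x,y\in\FF_q[t]$. Then
$$
\limsup_{n\to\infty,\ n\text{ even}}\Big|\varrho_n-\frac23\Big|\leq 2^8q^{-1/8}.
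$$
\end{theorem}

\subsection{Earlier methods}
Over $\QQ$, the $8$-rank in a one-prime family is determined by a Frobenius class in a fixed field \cite{Ste1}. The results on the $16$-rank in \cite{Mil, KM1, Koy} use explicit residue symbols and the sieve of Friedlander, Iwaniec, Mazur, and Rubin \cite{FIMR}. Smith \cite{Smith} and Koymans and Pagano \cite{KP} treat all ranks, but their arguments vary many prime factors of the discriminant independently. They do not apply when only one prime varies.

Over $\FF_q(t)$, Friedman and Washington \cite{FW} modelled class groups by random Frobenius matrices. If the degree is fixed and $q\to\infty$, such a model is justified by a monodromy computation; see \cite{Achter}. Ellenberg, Venkatesh, and Westerland \cite{EVW} introduced the use of the homology of Hurwitz spaces for fixed $q$ and growing degree, and Landesman and Levy \cite{LL} obtained the Cohen--Lenstra moments in this way. Liu \cite{Liu} proved a weighted form of Gerth's moments. These results average over discriminants with arbitrarily many prime factors.

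The closest work to ours is that of Ellenberg and Shusterman \cite{ES}, who count Galois extensions with a given group that ramify at a single place. They use results of Landesman and Levy together with a vanishing theorem for braided vector spaces. Ma \cite{Ma1, Ma2} has studied the optimal slopes in such vanishing and stability theorems. We share the general strategy of these papers, but use none of their topological results. In our problem the curves also ramify at the fixed roots of $d$, and we get cancellation by twisting around branch points that do not move.

\subsection{Outline of the proof}
The $2$-part of $\CL(dP)$ is read off from a $2$-adic symplectic similitude $F_P$. In Section~\ref{secArtin} we show that the predicted laws hold exactly when $F_P$ is multiplied by a random element of a congruence subgroup. In Section~\ref{secSums} we express the effect of this averaging, summed over $P$, through the cohomology of local systems on a configuration space.

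The main step, in Section~\ref{secDehn}, is to show that this cohomology vanishes in low degrees. Consider a suitable power of a Dehn twist. It can be slid across the moving branch points, and it acts on the local system by $-1$ or by $+1$ according to the parity of the number of points that it encloses. Away from a set of large codimension, either parity can be arranged. So on cohomology of low degree its only eigenvalue is $-1$, and its only eigenvalue is also $+1$. Neither this argument nor the range that it gives depends on $k$. The three theorems are deduced in Section~\ref{secCount}.

\subsection{Extensions and limitations}
Our estimates are uniform in $d$. As a result, Theorem~\ref{thmAll} passes to discriminants with any fixed number of prime factors; see the remark in Section~\ref{secCount}. On the other hand, the ranks of our local systems grow with $k$, so for a given $q$ we reach only the values $k\ll\log q$. The argument is topological, and we see no way to carry it over to number fields.

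\section{Artin pairings}\label{secArtin}

\subsection{Preliminaries}
\subsubsection{Homology of a hyperelliptic curve}
Let $D$ be monic and squarefree of degree $N\geq2$, and let $H$ be the first \'etale homology group, with coefficients in $\ZZ_2$, of the \textit{affine} curve $y^2=D(t)$ over an algebraically closed field of characteristic not $2$. We fix a generator of $\ZZ_2(1)$. Then $H$ is free of rank $N-1$ and carries an alternating intersection form $\langle\cdot,\cdot\rangle$. If $N$ is odd, this form is unimodular, and we set $\delta=0$. If $N$ is even, its radical is generated by the class $\delta$ of a loop around a point at infinity, and it is unimodular on $H/\ZZ_2\delta$. We write $H^*=\Hom(H,\ZZ_2)$ and $v^\sharp=\langle v,\cdot\rangle\in H^*$. A bar denotes reduction modulo $2$.

Put $V=H/2H$. The Kummer classes of the functions $t-\alpha$, for $\alpha$ a root of $D$, identify $V^*$ with the $\FF_2$-valued functions on the roots, modulo constants. Dually, $V$ is the space of sets of roots of even size, which we write as formal sums. The form on $V$ is the parity of the size of the intersection. If $N$ is even, $\bar\delta$ is the set of all roots. When $d\mid D$, we let $x_d\in V^*$ be the indicator function of the roots of $d$.

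\subsubsection{Congruence subgroups}
Let $G$ be the group of automorphisms $g$ of $H$ for which there is $\mu(g)\in\ZZ_2^\times$ with
$$
\langle gv,gw\rangle=\mu(g)\langle v,w\rangle\qquad\text{and}\qquad g\delta=\mu(g)\delta.
$$
For a power of two $m\geq 2$, let $\Gamma(m)$ be the normal subgroup defined by $\mu(g)=1$ and $g\equiv 1\bmod m$, with its Haar probability measure. For $w\in H$, the transvection $\tau_w(v)=v+\langle v,w\rangle w$ satisfies $\tau_w^m\in\Gamma(m)$.

\begin{lemma}\label{lemGen}
The group $\Gamma(m)/\Gamma(2m)$ is an elementary abelian $2$-group generated by the elements $\tau_w^m$. A character $\psi$ of this group is determined by the quadratic form $Q:V\to\FF_2$ defined by $\psi(\tau_w^m)=(-1)^{Q(\bar w)}$.
\end{lemma}
\begin{proof}
The map $1+mX\mapsto\bar X$ embeds the quotient in the additive group $\mathrm{End}(V)$. It sends $\tau_w^m$ to $X_{w}=\langle\cdot,\bar w\rangle\bar w$, which is quadratic in $\bar w$. For any $\bar X$ in the image we have $\bar X\bar\delta=0$, and $\langle\bar X\cdot,\cdot\rangle$ is a symmetric form on $V/\langle\bar\delta\rangle$. A symmetric form over $\FF_2$ is a sum of squares of linear forms. So, after subtracting a sum of maps $X_w$, we may assume that $\bar X$ takes values in $\langle\bar\delta\rangle$. Then $\bar X=\langle\cdot,\bar w\rangle\bar\delta=X_{w}+X_{w+\delta}$ for some $w$.
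\end{proof}

\subsubsection{Class groups and units}
For $F\in G$ with $\mu(F)=q$, we put
$$
T=F-q\qquad\text{and}\qquad M(F)=H/TH.
$$
When $D\in\FF_q[t]$, the arithmetic Frobenius is such an element.

\begin{lemma}\label{lemKummer}
Let $F$ be the Frobenius element of $D\in\FF_q[t]$.
\begin{enumerate}
\item We have $M(F)\cong\ZZ_2^u\oplus\CL(D)[2^\infty]$.
\item Suppose that $q\equiv3\bmod 4$ and that $D=dP$ with $d$ and $P$ irreducible of even degree. Then $x^2-Dy^2=-1$ has no solution if and only if the surjections $H\to M(F)\to\ZZ_2$ reduce modulo $2$ to $x_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\OO=\FF_q[t][\sqrt D]$. For a power of two $m$, the group $\Hom(M(F),\ZZ/m\ZZ)$ consists of the Frobenius invariants in $\Hom(H,\mu_m)$. By the Hochschild--Serre sequence it is the quotient of $H^1(\OO,\mu_m)$ by the image of $\FF_q^\times$. The Kummer sequence therefore gives an exact sequence
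$$
0\to(\OO^\times/\FF_q^\times)\otimes\ZZ/m\ZZ\to\Hom(M(F),\ZZ/m\ZZ)\to\CL(D)[m]\to0.
$$
Comparing orders for all $m$ proves (1).

In case (2), let $\ve$ generate $\OO^\times/\FF_q^\times$. Its Kummer class is a surjection $M(F)\to\ZZ_2$, and such a surjection is unique up to a unit. It reduces to $x_d$ if and only if $\ve=c\,d\,\theta^2$ for some $c\in\FF_q^\times$ and $\theta\in\FF_q(t)(\sqrt D)$. If this holds, the norm of $\ve$ is a square.

Conversely, if the norm of $\ve$ is a square, we may scale $\ve$ to have norm $1$. By Hilbert's Theorem 90, $\ve$ is then a square times a squarefree $a\in\FF_q[t]$. Every prime dividing $a$ must ramify, so up to a constant $a\in\{1,d,P,dP\}$. Since $dP$ is a square and $\ve$ is not a constant times a square, we may take $a=d$. Finally, as $-1$ is not a square in $\FF_q$, the equation is solvable exactly when the norm of $\ve$ is not a square.
\end{proof}

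\subsection{The pairings}
Let $F\in G$ with $\mu(F)=q$, and let $k\geq1$. Call $v\in H$ \textit{good at level $k$} if $Tv\equiv0\bmod 2^k$, and call $x\in H^*$ good at level $k$ if $xT\equiv 0\bmod 2^k$. Let $V_k\subset V$ and $V_k^*\subset V^*$ be the spaces of reductions of good elements. Define
$$
\Art_k:V_k^*\times V_k\to\FF_2,\qquad\Art_k(\bar x,\bar v)=2^{-k}x(Tv)\bmod 2,
$$
using good lifts $x$ and $v$. Changing one lift by an element divisible by $2$ changes $x(Tv)$ by a multiple of $2^{k+1}$, because the other lift is good. So $\Art_k$ is well-defined. It is the matrix form of the classical Artin pairing, used for instance in \cite{Smith}. Putting $T$ in Smith normal form shows that
$$
\dim V_k=\dim V_k^*=\rk_{2^k}M(F),
$$
and that the left and right kernels of $\Art_k$ are $V^*_{k+1}$ and $V_{k+1}$. Since $T\delta=0$, we have $\bar\delta\in V_k$ for all $k$. The spaces $V_1$ and $V_1^*$ consist of the invariants of $\bar F$.

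\subsection{Averages over congruence subgroups}
We first consider the case of two primes.

\begin{prop}\label{propTwo}
Suppose that $D=dP$, that $\mu(F)=q$, and that $\bar F$ is induced by a permutation with two cycles, the roots of $d$ and the roots of $P$. Let $\gamma$ be random in $\Gamma(2)$, and form $V_k$ and $V_k^*$ for $F\gamma$.
\begin{enumerate}
\item If $N$ is odd, then $V_1^*=\langle x_d\rangle$, and $V_k\neq0$ with probability $2^{1-k}$.
\item If both cycles have even length, then $\dim V_1=2$. The event $\dim V_k=2$ has probability $4^{1-k}$, and the event that $\dim V_k=2$ and $V_{k+1}^*=\langle x_d\rangle$ has probability $4^{-k}$.
\end{enumerate}
\end{prop}
\begin{proof}
The invariant sets of roots are the unions of cycles, and this gives the claims about $V_1$ and $V_1^*$. Multiplying on the right by $1+2^kX\in\Gamma(2^k)$ does not change the good elements at levels up to $k$, and it adds $\bar x(\bar X\bar v)$ to $\Art_k(\bar x,\bar v)$. For $\tau_w^{2^k}$ the added term is $\bar x(\bar w)\bar v^\sharp(\bar w)$.

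In case (1), suppose that $V_k\neq 0$, and let $\bar x$ and $\bar v$ be the generators of $V_k^*$ and $V_k$. Both $\bar x$ and $\bar v^\sharp$ are non-zero, so some $\bar w$ lies outside both of their kernels. Hence $\Art_k$ vanishes on exactly half of the coset of $\Gamma(2^k)$.

In case (2), suppose that $\dim V_k=2$. Then $V_k$ is spanned by $\bar\delta$ and the set $\bar v$ of roots of $d$, and $\bar v^\sharp=x_d$. The space $V_{k+1}^*$ is the kernel of the functional $\Art_k(\cdot,\bar v)$ on $V_1^*$. We can add to this functional the evaluation at any $\bar w$ with $x_d(\bar w)=1$, and these evaluations span the dual of $V_1^*$. So on the coset of $\Gamma(2^k)$ the functional is uniformly distributed among its four possible values. Both claims follow by induction on $k$.
\end{proof}

In higher rank, $\Gamma(2^k)$ changes $\Art_k$ only by the restriction of a symmetric form, and this is not enough. We get the missing freedom from one level lower.

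\begin{prop}\label{propMarkov}
Suppose that $q\equiv3\bmod 4$, $\mu(F)=q$, and $k\geq3$. Let $\gamma$ be random in $\Gamma(4)$, and put $M=M(F\gamma)$. Condition on an isomorphism class of $M/2^kM$ that occurs, and write $\rk_{2^k}M=r+u$. Then $\rk_{2^{k+1}}M=s+u$ with probability $\pi_u(r,s)$.
\end{prop}
\begin{proof}
Put $l=2^{k-1}$, so that $4\mid l$. The map $1+lX\mapsto X\bmod 4$ is a homomorphism on $\Gamma(l)$. Let $\Delta$ be the subgroup on which $\bar x(\bar X\bar v)=0$ for all $\bar x\in V_1^*$ and $\bar v\in V_1$. It is open in $\Gamma(4)$ and depends only on $\bar F$. It suffices to prove the following for every $F$: on the coset $F\Delta$, the spaces $V_j$ and $V_j^*$ are constant for $j\leq k$, and $\Art_k$ is uniformly distributed among all pairings on $V_k^*\times(V_k/\langle\bar\delta\rangle)$.

Let $\gamma=1+lX\in\Delta$ and $T'=F\gamma-q=T+lFX$. Nothing changes at levels $j<k$. Let $v$ and $x$ be good at level $k$ for $T$. The reduction of $FXv$ is annihilated by $V_1^*$, so $FXv\equiv Ta\bmod 2$ for some $a\in H$. With $v'=v-la$ we have
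\begin{equation}\label{eqShift}
T'v'=Tv+l(FXv-Ta)-l^2FXa\equiv0\bmod 2^k.
\end{equation}
Thus $v'$ is good for $T'$. Similarly, $xFX$ vanishes modulo $2$ on $V_1$, so $xFX\equiv bT\bmod 2$ for some $b\in H^*$, and $x'=x-lb$ is good for $T'$. The same applies to $\gamma^{-1}$, so $V_k$ and $V_k^*$ are unchanged. We have $x'(T'v')\equiv x(T'v')\bmod 2^{k+1}$. Now apply $x$ to \eqref{eqShift}. Since $2^{k+1}$ divides both $l^2$ and $l\,xT$, and since $xF\equiv qx\bmod 2^k$, we find that $\Art_k(\bar x,\bar v)$ has changed by
\begin{equation}\label{eqChange}
\tfrac12\,x(Xv)\bmod 2.
\end{equation}
This is additive in $\gamma$. It remains to show that every pairing $\beta$ has the form \eqref{eqChange}.

If $v$ is good at level $k$, then $v^\sharp F=(qF^{-1}v)^\sharp\equiv v^\sharp\bmod 2^k$. So $\sharp$ identifies $V_k/\langle\bar\delta\rangle$ with a subspace $E$ of $V_1^*$. For the same reason it maps $V_1$ into $V_1^*$. Let $c=\dim(E\cap V_k^*)$. Choose good elements $v_1,\dots,v_r$ and $x_1,\dots,x_{r+u}$ such that the $\bar v_j^\sharp$ form a basis of $E$, the $\bar x_i$ form a basis of $V_k^*$, and $\bar x_i=\bar v_i^\sharp$ for $i\leq c$. For $i\leq c$, put $z_i=(x_i-v_i^\sharp)/2$. Then
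$$
z_iT\equiv\frac{q-1}{2}\,v_i^\sharp\equiv v_i^\sharp\bmod 2,
$$
because $q\equiv3\bmod4$. Hence $\bar z_1,\dots,\bar z_c$ are linearly independent modulo $V_1^*$.

We now build a basis of $H^*$. Start with all the $v_j^\sharp$ and the $x_i$ with $i>c$. Add vectors until the reductions form a basis of $V_1^*$, then add the $z_i$, and then complete the basis. Lift the values of $\beta$ to $\{0,1\}$, and define a symmetric bilinear form $S$ on $H^*$ by
$$
S(z_i,v_j^\sharp)=\beta(\bar x_i,\bar v_j)\quad(i\leq c),\qquad S(x_i,v_j^\sharp)=2\beta(\bar x_i,\bar v_j)\quad(i>c),
$$
with all other unordered pairs of basis vectors sent to $0$. Then $S(x_i,v_j^\sharp)=2\beta(\bar x_i,\bar v_j)$ for all $i$ and $j$, and $S$ vanishes modulo $2$ on $V_1^*\times V_1^*$. Write $S=\sum n_w\,w\otimes w$ with finitely many $w\in H$ and $n_w\in\ZZ$. The product $\prod\tau_w^{\,ln_w}=1+lX$ satisfies $x(Xv)\equiv S(x,v^\sharp)\bmod 4$ for all $x$ and $v$. So it lies in $\Delta$, and \eqref{eqChange} equals $\beta$.
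\end{proof}

\section{Sums over primes}\label{secSums}
Let $U$ be the variety over $\FF_q$ of monic squarefree polynomials $P$ of degree $n$ that are coprime to $d$. It is smooth of dimension $n$. Let $H$ be the homology of $y^2=dP$ at a geometric base point. Monodromy gives a homomorphism $\pi_1(U)\to G$, and each $P\in U(\FF_q)$ has a Frobenius element $F_P$, defined up to conjugation by the image.

Let $\phi$ be the permutation by which Frobenius acts on the roots of $d$. On $V$, the group $\pi_1(U)$ acts through the permutation group $\Pi=S_n\times\langle\phi\rangle$. We say that $\sigma\in\Pi$ is of \textit{prime type} if $\sigma=(c,\phi)$ with $c$ an $n$-cycle. If $P\in\PP_n$, then $\bar F_P$ is of prime type.

Let $A$ be a non-trivial finite abelian $2$-group, and let $\XX$ be a $\Pi$-stable set of surjections $V\to A/2A$. Let $Y$ be the set of surjections $H\to A$ whose reductions lie in $\XX$, and put
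$$
\fix_Y(F)=\#\{y\in Y:\ yF=\mu(F)y\}.
$$
If $\XX$ consists of all surjections and $\mu(F)=q$, then $\fix_Y(F)=\#\Sur(M(F),A)$. We set
$$
m_0=\begin{cases}2&\text{if $A$ is cyclic and $d$ is irreducible,}\\4&\text{otherwise,}\end{cases}
$$
and we set $\rho=1$ if $A$ is cyclic and $N$ is odd, and $\rho=4$ otherwise. The following estimate is the source of all three theorems.

\begin{prop}\label{propMain}
Let $m_1\in\{m_0,4\}$. Then
$$
\left|\sum_{P\in\PP_n}\Big(\fix_Y(F_P)-\int_{\Gamma(m_1)}\fix_Y(F_P\gamma)\,d\gamma\Big)\right|\leq 4^N\cdot\#Y\cdot q^{\,n-n/(4\rho)}.
$$
\end{prop}

In this section we reduce it to a topological statement.

\subsection{Decomposition by level}
Elements $g\in G$ whose reductions come from $\Pi$ act on $Y$ by $y\mapsto\mu(g)yg^{-1}$. Let $W$ be the space of $\QQ$-valued functions on $Y$, so that $\fix_Y$ is the character of $W$. For $x\in\XX$, let $W_x$ consist of the functions supported on the lifts of $x$. This is a representation of a finite quotient of $\Gamma(2)$. For a character of $\Gamma(m)/\Gamma(2m)$ with quadratic form $Q$, let $W_{x,m,Q}\subset W_x$ be the subspace on which $\Gamma(m)$ acts by that character. By Lemma~\ref{lemGen},
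$$
W=W^{\Gamma(m_1)}\oplus\bigoplus_{x\in\XX}\ \bigoplus_{m\geq m_1}\ \bigoplus_{Q\neq0}W_{x,m,Q}.
$$
Since $g\tau_w^mg^{-1}\equiv\tau_{gw}^m\bmod 2m$, the element $g$ carries $W_{x,m,Q}$ to $W_{\bar gx,m,\bar gQ}$. In particular, each summand is stable under $\Gamma(2)$.

Call $(x,m,Q)$ \textit{relevant} if $m\geq m_1$, $Q\neq0$, $W_{x,m,Q}\neq0$, and some $\sigma$ of prime type fixes both $x$ and $Q$. Let $W'$ be the sum of the relevant summands. It is stable under $\pi_1(U)$. A summand that is moved by $F_P$ contributes nothing to its trace. So for $P\in\PP_n$ we have
\begin{equation}\label{eqTrace}
\fix_Y(F_P)-\int_{\Gamma(m_1)}\fix_Y(F_P\gamma)\,d\gamma=\tr(F_P\,|\,W').
\end{equation}

We next show that a relevant form $Q$ treats many roots of $P$ alike. Let $\Rad(Q)$ be the subspace of those $v\in V$ with $Q(w+v)=Q(w)$ for all $w$.

\begin{lemma}\label{lemPeriod}
Let $(x,m,Q)$ be relevant. There is a set $I$ of at least $n/\rho$ roots of $P$ such that $\alpha+\alpha'\in\Rad(Q)$ for all $\alpha,\alpha'\in I$. If $m=2$, we can moreover arrange that there is a root $\xi\notin I$ of $dP$ with $Q(\xi+\alpha)=1$ for all $\alpha\in I$.
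\end{lemma}
\begin{proof}
Let $K=\ker x$. Choose $f\in W_{x,m,Q}$ and $y\in Y$ with $f(y)\neq0$. As $y$ is surjective, any element of $K$ has a lift $w\in H$ with $y(w)=0$. Then $\tau_w^m$ fixes $y$, which forces $Q(\bar w)=0$. So $Q$ vanishes on $K$, and its polar form $b$ vanishes on $K\times K$.

Let $\sigma$ be of prime type and fix $x$ and $Q$. Then $(\sigma-1)V\subset K$. For $v\in K$ and $w\in V$ we get $b(w,\sigma v)=b(\sigma^{-1}w,v)=b(w,v)$. Hence
\begin{equation}\label{eqRad}
(\sigma^2+1)V=(\sigma-1)^2V\subset(\sigma-1)K\subset\Rad(Q).
\end{equation}
Number the roots of $P$ as $\alpha_i$, $i\in\ZZ/n\ZZ$, with $\sigma\alpha_i=\alpha_{i+1}$. Applying $\sigma^2+1$ to $\alpha_i+\alpha_{i+2}$ shows that $\alpha_i+\alpha_{i+4}\in\Rad(Q)$.

Suppose that $A$ is cyclic and $N$ is odd. Let $v\in V$ be the set of all roots of $dP$ other than $\alpha_i$. Then $e=(\sigma-1)v=\alpha_i+\alpha_{i+1}$ lies in $K$. If $v\in K$, then $e\in\Rad(Q)$ by \eqref{eqRad}. Otherwise $V=K+\langle v\rangle$, and $Q(v+e)=Q(\sigma v)=Q(v)$ gives $b(v,e)=0$, so again $e\in\Rad(Q)$. Thus in all cases we may take $I=\{\alpha_{i+\rho j}:j\in\ZZ\}$, for any $i$.

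Finally, suppose that $m=2$, so that $A$ is cyclic and $d$ is irreducible. Since $Q$ vanishes on the hyperplane $K$, we have $Q=xz$ for a non-zero linear form $z$. As a function on the roots, the invariant functional $x$ either equals $x_d$ or alternates along each of the two cycles of $\sigma$. Join a root $\alpha$ of $P$ to a root $\xi$ of $dP$ whenever $x(\alpha+\xi)=1$. In both cases the resulting graph on all the roots is connected, so its edges span $V$. Some edge therefore has $z(\alpha+\xi)=1$, and so $Q(\alpha+\xi)=1$. Choose $I$ to contain $\alpha$. Then $\xi\notin I$, and $Q(\alpha'+\xi)=1$ for all $\alpha'\in I$.
\end{proof}

\subsection{A vanishing statement}
Let $Z\subset\CC$ be finite and non-empty, let $I$ be a finite non-empty set, and let $\Omega$ be the space of injective maps $I\to\CC\setminus Z$. A point of $\Omega$ determines a double cover of $\CC$ with branch points labelled by $Z\sqcup I$. Monodromy on its homology gives a map $\pi_1(\Omega)\to\Gamma(2)$. Let $\LL$ be the local system on $\Omega$ attached to a rational representation of $\Gamma(2)/\Gamma(2m)$ on which $\Gamma(m)$ acts by the character with quadratic form $Q$.

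\begin{prop}\label{propVanish}
Suppose that $Q\neq0$ and that $\alpha+\alpha'\in\Rad(Q)$ for all $\alpha,\alpha'\in I$. If $m=2$, suppose also that there is $\xi\in Z$ with $Q(\xi+\alpha)=1$ for all $\alpha\in I$. Then $H^i(\Omega,\LL)=0$ for $i<\#I/2$.
\end{prop}

The proof is given in Section~\ref{secDehn}.

\subsection{Proof of Proposition~\ref{propMain}}
We detect primes with exterior powers, as in \cite{Sawin}. Let $E_i$ be the $i$th exterior power of the standard $(n-1)$-dimensional representation $E_1$ of $S_n$. For $c\in S_n$, the sum $\sum_i(-1)^i\tr(c\,|\,E_i)=\det(1-c\,|\,E_1)$ equals $n$ if $c$ is an $n$-cycle and $0$ otherwise. By \eqref{eqTrace}, the sum to be bounded is
$$
\frac1n\sum_{i=0}^{n-1}(-1)^i\sum_{P\in U(\FF_q)}\tr(\mathrm{Frob}_P\,|\,W'\otimes E_i).
$$
We view $W'\otimes E_i$ as a lisse $\QQ_2$-sheaf on $U$. It comes from a rational representation of a finite group, so it is self-dual and pure of weight $0$. By Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{Deligne}, the eigenvalues of Frobenius on its $H^j_c$ have absolute value at most $q^{j/2}$. The trace formula now bounds our sum by
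\begin{equation}\label{eqLefschetz}
\frac1n\sum_{i=0}^{n-1}\sum_jq^{j/2}\dim H^j_c(U_{\overline\FF_q},W'\otimes E_i).
\end{equation}

We claim that these dimensions can be computed over $\CC$. Let $R$ be the ring of Witt vectors of $\overline\FF_q$. Lift the $e=\deg d$ roots of $d$ to $R$, and embed $R$ in $\CC$. The variety $U$, the family of curves, and hence our sheaves extend over $R$. Let $\widetilde U\to U$ be the $S_n$-cover that orders the roots of $P$. If $e=1$, then $\widetilde U\cong\mathbb G_m\times M_{0,n+2}$. If $e\geq2$, then $\widetilde U$ is a fibre of $M_{0,n+e+1}\to M_{0,e+1}$. In either case, stable pointed curves exhibit $\widetilde U$ as the complement of a relative normal crossings divisor in a smooth proper $R$-scheme.

A lisse sheaf on such a complement is tame, because $R$ has generic characteristic zero, and its compactly supported cohomology is the same on the two geometric fibres \cite[4.7.1]{Katz}; compare \cite[Proposition 7.7]{EVW}. This identification is $S_n$-equivariant, and
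\begin{equation}\label{eqInv}
H^j_c(U,W'\otimes E_i)=\big(H^j_c(\widetilde U,W')\otimes E_i\big)^{S_n}.
\end{equation}
This proves the claim.

On $\widetilde U(\CC)$, the local system $W'$ is the sum of the relevant $W_{x,m,Q}$. Fix one of them, and take $I$ from Lemma~\ref{lemPeriod}. Forgetting the roots in $I$ is a fibration whose fibres are spaces $\Omega$ as above, with $Z$ the set of remaining roots of $dP$. Proposition~\ref{propVanish} and the Leray spectral sequence give $H^j(\widetilde U(\CC),W')=0$ for $j<n/(2\rho)$. By Poincar\'e duality and \eqref{eqInv}, only the terms with $j\leq 2n-n/(2\rho)$ contribute to \eqref{eqLefschetz}.

To bound the dimensions we use Fox--Neuwirth cells, as in \cite{ETW}. After a homeomorphism of $\CC$, the roots of $d$ lie on the imaginary axis and cut it into $e+1$ intervals. For an unordered configuration, record the number of points on each interval. In each of the two open half-planes, record also the sequence of numbers of points on the successive occupied vertical lines. These data stratify $U(\CC)$ into open cells. The number of cells is the coefficient of $z^n$ in
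$$
\Big(\frac{1-z}{1-2z}\Big)^2(1-z)^{-e-1}=(1-2z)^{-2}(1-z)^{1-e},
$$
which is at most $(n+1)2^{n+e-1}$. The total dimension of the compactly supported cohomology of a local system is at most its rank times the number of cells. Since $\sum_i\dim E_i=2^{n-1}$ and $\dim W'\leq\#Y$, the quantity \eqref{eqLefschetz} is at most
$$
\frac{n+1}{n}\,2^{2n+e-2}\cdot\#Y\cdot q^{\,n-n/(4\rho)}\leq4^N\cdot\#Y\cdot q^{\,n-n/(4\rho)}.
$$
This proves Proposition~\ref{propMain}, given Proposition~\ref{propVanish}.

\section{Dehn twists}\label{secDehn}
We keep the notation of Proposition~\ref{propVanish} and write $\nu=\#I$. For $z\in\Omega$, let $H_z$ be the homology of the corresponding double cover. These covers are all canonically identified near infinity, since they are given by monic polynomials of the same degree.

Let $\varphi$ be a homeomorphism of $\CC$ that is the identity near infinity and fixes $Z$ pointwise. It lifts uniquely to a homeomorphism, equal to the identity near infinity, from the cover attached to $z$ to the cover attached to $\varphi(z)$. The induced map $H_z\to H_{\varphi(z)}$ preserves the intersection form, the class $\delta$, and the labelling modulo $2$. It therefore induces an isomorphism $\LL_z\to\LL_{\varphi(z)}$. This construction is continuous in families.

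\subsection{The action of a twist}
\begin{lemma}\label{lemTwist}
There are a subset $Z_0\subset Z$ and a sign $\eta$ with the following property. Let $z\in\Omega$, and let $\kappa$ be a simple closed curve that avoids the branch points and encloses exactly $Z_0$ and $j$ of the points labelled by $I$. Then the $(m/2)$th power of the Dehn twist about $\kappa$ acts on $\LL_z$ as the scalar $\eta(-1)^j$.
\end{lemma}
\begin{proof}
We use the standard description of lifted twists; see \cite{ACampo}. If a curve encloses a set $v$ of an even number of branch points, its preimage consists of two curves with classes $\pm w$, where $\bar w=v$. The twist lifts to the product of the twists about these two curves, so it acts on $H_z$ as $\tau_w^{\pm2}$. If a curve encloses an odd number of branch points, its preimage is a single curve, which bounds. The square of the twist lifts to the twist about this curve, so it acts trivially on $H_z$.

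Suppose that $m\geq4$. Choose $v\in V$ with $Q(v)=1$, and let $Z_0=v\cap Z$. If $j\equiv\#Z_0\bmod2$, then the enclosed set differs from $v$ by an even subset of $I$, which lies in $\Rad(Q)$. So the $(m/2)$th power of the twist acts on $H_z$ as $\tau_w^{\pm m}$ with $Q(\bar w)=1$, and on $\LL_z$ as $-1$. For $j$ of the other parity it acts trivially, because $m/2$ is even.

Suppose that $m=2$, and let $Z_0=\{\xi\}$. Now the pure braid group on all the branch points acts on $\LL_z$ by a character. In the abelianization of this group, the twist about $\kappa$ is the sum of the standard generators attached to the pairs of enclosed points. The generator attached to $\{a,a'\}$ acts as $(-1)^{Q(a+a')}$. Exactly $j$ of these pairs have $Q(a+a')=1$, namely those containing $\xi$. So the scalar is $(-1)^j$.
\end{proof}

\subsection{Proof of Proposition~\ref{propVanish}}
Take the cylinder $(\RR/\ZZ)\times[0,1]$, with coordinates $(\theta,h)$, and fold each boundary circle onto a segment by identifying $\theta$ with $-\theta$. The result is a piecewise linear sphere. Identify it with $\CC\cup\{\infty\}$ by a homeomorphism that puts $Z_0$ on the segment $h=0$, and puts $\infty$ and the rest of $Z$ on the segment $h=1$.

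For $z\in\Omega$, let $h_1\leq\dots\leq h_\nu$ be the heights of the moving points in increasing order, and put $h_0=0$ and $h_{\nu+1}=1$. Define the open sets
$$
\Omega_j=\{z\in\Omega:h_j<h_{j+1}\}\quad(0\leq j\leq\nu),\qquad\Omega^{\pm}=\bigcup_{(-1)^j=\pm1}\Omega_j.
$$
The complement of $\Omega^+$ is given by the equations $h_j=h_{j+1}$ for all even $j$. There are at least $\nu/2$ of them, and they involve disjoint sets of moving points. Every level set of $h$ is one-dimensional, including those at $h=0$ and $h=1$. So this complement is a closed polyhedron of codimension at least $\nu/2$ in the manifold $\Omega$. The same holds for $\Omega^-$. By Poincar\'e--Lefschetz duality, both restriction maps
\begin{equation}\label{eqRestrict}
H^i(\Omega,\LL)\longrightarrow H^i(\Omega^\pm,\LL)
\end{equation}
are injective for $i<\nu/2$.

Let $\Lambda$ be the convex set of continuous functions $\lambda:[0,1]\to\RR$ that equal $0$ near $0$ and $m/2$ near $1$. For $\lambda\in\Lambda$, the homeomorphism
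$$
\varphi_\lambda(\theta,h)=(\theta+\lambda(h),h)
$$
fixes $Z$, is the identity near infinity, and preserves heights. Fix one $\lambda_0\in\Lambda$. Then $\varphi_{\lambda_0}$ acts on the pair $(\Omega,\LL)$ and preserves every $\Omega_j$. We write $\Phi$ for each of the maps that it induces on cohomology.

Let $J$ be a set of indices, let $\Omega_J=\bigcap_{i\in J}\Omega_i$, and let $j\in J$. We claim that $\Phi$ acts on $H^*(\Omega_J,\LL)$ as the scalar $\eta(-1)^j$. For $z\in\Omega_J$, let $\lambda_z\in\Lambda$ be the function that rises linearly from $0$ to $m/2$ on the middle third of $(h_j,h_{j+1})$ and is constant on either side. It depends continuously on $z$. The maps
$$
z\longmapsto\varphi_{(1-a)\lambda_0+a\lambda_z}(z)\qquad(0\leq a\leq1)
$$
form a homotopy of self-maps of $\Omega_J$, and the homeomorphisms that define them lift this homotopy to $\LL$. At $a=1$ the map is the identity of $\Omega_J$, because each branch point is rotated by a whole number of turns. The homeomorphism $\varphi_{\lambda_z}$ is, up to orientation, the $(m/2)$th power of the Dehn twist about a level curve enclosing $Z_0$ and $j$ moving points. By Lemma~\ref{lemTwist}, it acts on $\LL_z$ as $\eta(-1)^j$. This proves the claim.

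Now consider the Mayer--Vietoris spectral sequence of the cover of $\Omega^+$ by the $\Omega_j$ with $j$ even. By the claim, $\Phi$ acts on its first page as $\eta$. So $\Phi-\eta$ is nilpotent on $H^*(\Omega^+,\LL)$. In the same way, $\Phi+\eta$ is nilpotent on $H^*(\Omega^-,\LL)$. For $i<\nu/2$, the injectivity of \eqref{eqRestrict} shows that both operators are nilpotent on $H^i(\Omega,\LL)$. They commute and differ by the invertible scalar $2\eta$. Hence $H^i(\Omega,\LL)=0$. \qed

\section{Counting primes}\label{secCount}

\subsection{Proof of Theorem~\ref{thmCyclic}}
Take $A=\ZZ/2^k\ZZ$ and $\XX=\{x_d\}$. Then $m_0=2$, $\rho=1$, and $\#Y=2^{(k-1)(N-1)}$. For $F\in F_P\Gamma(2)$, the module $M(F)$ is cyclic and $V_1^*=\langle x_d\rangle$. So $\fix_Y(F)$ equals $2^{k-1}$ if $V_k\neq0$, and $0$ otherwise. By Proposition~\ref{propTwo}(1), its average over the coset is $1$. By Lemma~\ref{lemKummer}, for $F=F_P$ the condition $V_k\neq0$ means that $2^k\mid h(dP)$. Proposition~\ref{propMain} with $m_1=2$ now gives
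$$
\Big|2^{k-1}\#\{P\in\PP_n:2^k\mid h(dP)\}-\#\PP_n\Big|\leq2^{(k+1)N}q^{3n/4},
$$
and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thmAll}}
For $F\in F_P\Gamma(4)$, the permutation $\bar F$ has $\omega+1$ cycles, so $\dim V_1\leq\omega+1$. Thus $M(F)/2^{k+1}M(F)$ belongs to the finite set $\mathcal A$ of isomorphism classes of quotients of $(\ZZ/2^{k+1}\ZZ)^{\omega+1}$. If $\mathcal A$ is ordered by size, the matrix $(\#\Sur(A',A))_{A',A\in\mathcal A}$ is triangular with non-zero diagonal. Every function $f$ on $\mathcal A$ with $|f|\leq1$ is therefore a linear combination of the functions $\#\Sur(\cdot,A)$, with coefficients bounded in terms of $k$ and $\omega$.

Write $f(F)$ for the value of $f$ at $M(F)/2^{k+1}M(F)$. Apply Proposition~\ref{propMain}, with $m_1=4$ and $\XX$ the set of all surjections, to each non-trivial $A\in\mathcal A$. Since $4^N\#Y\leq(4\,\#A)^N\leq C^N$, we obtain
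$$
\sum_{P\in\PP_n}f(F_P)=\sum_{P\in\PP_n}\int_{\Gamma(4)}f(F_P\gamma)\,d\gamma+O\big(C^Nq^{15n/16}\big).
$$
We choose
$$
f(M)=\mathbf 1\big(M/2^kM\cong(\ZZ/2^k\ZZ)^u\oplus B\big)\cdot\Big(\mathbf 1\big(\rk_{2^{k+1}}M=s+u\big)-\pi_u(r,s)\Big).
$$
Each integral vanishes by Proposition~\ref{propMarkov}. Lemma~\ref{lemKummer}(1) turns the left-hand side into the difference that we want to bound. \qed

\begin{remark}
Fix $j\geq2$, and consider all monic squarefree $D$ of degree $N$ with exactly $j$ prime factors. Write $D=dP$, where $P$ is a factor of largest degree $n\geq N/j$. The number of such factors depends only on $d$ and $n$. Weighting by its inverse and summing Theorem~\ref{thmAll} over $d$ and $n$ gives the same law for this family, with $\omega=j-1$ and error $O(NC^Nq^{N-N/(16j)})$. This saves a power when $q>C^{16j}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thmPell}}
Let $n$ be even and $F\in F_P\Gamma(2)$. Then $M(F)\cong\ZZ_2\oplus\ZZ_2/2^c\ZZ_2$ with $1\leq c\leq\infty$. Let $b_j$ be the indicator function of $\dim V_j=2$, that is, of $c\geq j$. Let $a_j$ be the indicator function of the event that $\dim V_j=2$ and $V^*_{j+1}=\langle x_d\rangle$.

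A functional $x\in V^*$ lifts to a homomorphism $M(F)\to\ZZ/2^k\ZZ$ exactly when $x\in V_k^*$, and it then has $2^{k-1+\min(c,k-1)}$ lifts. Take $A=\ZZ/2^k\ZZ$. For $\XX$ the set of all non-zero functionals, and for $\XX=\{x_d\}$, the function $2^{1-k}\fix_Y$ is therefore equal to
$$
3\cdot2^{k-1}b_k+\sum_{j<k}2^j(b_j-b_{j+1})\qquad\text{and}\qquad 2^{k-1}b_k+\sum_{j<k}2^ja_j,
$$
respectively. By induction, $b_1,\dots,b_k$ and $a_1,\dots,a_{k-1}$ are fixed linear combinations of the functions $\fix_Y$ for cyclic groups of order at most $2^k$.

Suppose that $q>2^{16(k+2)}$. Then the bound in Proposition~\ref{propMain} is $o(\#\PP_n)$ for each of these groups, and we may take $m_1=2$. By Proposition~\ref{propTwo}(2), the averages of $b_k(F_P)$ and $a_j(F_P)$ over $\PP_n$ tend to $4^{1-k}$ and $4^{-j}$, for $j<k$.

If $b_k(F_P)=0$, then $V_k^*$ is the line spanned by the reduction of a surjection $M(F_P)\to\ZZ_2$. So by Lemma~\ref{lemKummer}(2), the indicator function of insolvability lies between $\sum_{j<k}a_j$ and $b_k+\sum_{j<k}a_j$. As $\sum_{j<k}4^{-j}=(1-4^{1-k})/3$, we conclude that
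$$
\limsup_{n\to\infty,\ n\text{ even}}\Big|\varrho_n-\frac23\Big|\leq4^{1-k}.
$$
The theorem is trivial for $q\leq2^{48}$. For larger $q$, take the largest $k$ with $q>2^{16(k+2)}$. Then $q^{1/8}\leq4^{k+3}$, so $4^{1-k}\leq2^8q^{-1/8}$. \qed

\end{document}
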